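\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\barM{\overline{\cM}}
\def\barH{\overline{\cH}}
\def\barV{\overline{V}}
\def\wt{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Hurwitz cycles up to the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

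\begin{abstract}
Tautological classes on $\cM_g$ vanish in codimension $g-1$ and above. Lian asked what becomes of this vanishing when Hurwitz cycles are adjoined. We show that, on spaces of Galois covers, the resulting $\cH$-tautological ring reaches the middle dimension. For $g\ge4$, on the moduli space of smooth genus $g$ curves with level $7$ structure, its image in cohomology is non-zero in every codimension less than $(3g-3)/2$, and is exponentially large in those from $g-1$ on. For the analogous covers of $\bP^1$, branched over an even number of points, we find the top non-zero degree in cohomology exactly. The main input is a construction, by theta series, of a holomorphic form of top degree on the level $7$ cover of $\barM_{h,n}$, for every $h\ge1$ and every $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Hurwitz loci on moduli spaces of smooth curves}

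The moduli space $\cM_g$ has dimension $3g-3$, but its tautological ring stops a third of the way up. By results of Looijenga and Faber \cite{looijenga,faber}, the last non-zero group is $R^{g-2}(\cM_g)$. For arbitrary cycles, Harer's bound $4g-5$ on the virtual cohomological dimension of the mapping class group \cite{harer} leaves room for non-zero cohomology classes up to codimension $2g-3$. Both bounds hold on every finite \'etale cover of $\cM_g$. How much of the range between them is occupied by algebraic cycles?

The natural candidates are the loci
\begin{equation*}
\cB_{g\to h}\subset\cM_g,\qquad 1\le h\le g/2,
\end{equation*}
of ramified double covers of curves of genus $h$. The locus $\cB_{g\to h}$ has codimension $g+h-2$. As $h$ varies, this runs through all integers $k$ with $g-1\le k<(3g-3)/2$.

Graber-Pandharipande \cite{gp} showed that the closure of $\cB_{2h\to h}$ is non-tautological on $\barM_{2h}$ for $h$ large. It is harder to show that such a class survives on the interior. Van Zelm \cite{vanzelm} did so for $\cB_{12\to1}$. Arena-Canning-Clader-Haburcak-Li-Mok-Tamborini \cite{arena} then reduced the problem, for $g\ge4h+2$, to the existence of a holomorphic form of top degree on $\barM_{h,g-2h+1}$. They supplied such forms for $h=1,2$, which gives classes of codimension $g-1$ and $g$ in infinitely many genera. See \cite{farotamborini} for pointed curves, and \cite{prym} for a bielliptic locus on the Prym moduli space. Going further requires forms in every genus $h$, and reaching the middle dimension requires them with only one or two marked points.

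\subsection{The $\cH$-tautological ring}

Lian \cite{lian} introduced rings
\begin{equation*}
R^{*}_{\cH}(\barH_{g,G,\xi})\subset A^{*}(\barH_{g,G,\xi})
\end{equation*}
on all spaces of admissible Galois covers. They contain the $\psi$ and $\kappa$ classes, and are closed under pushforward by boundary, forgetful, diagonal, restriction and corestriction maps. In particular, they contain all Hurwitz loci. He asked in which degree $R^{*}_{\cH}(\cM_g)$ begins to vanish \cite[\S1.5]{lian}.

We study this question on spaces of Galois covers. If $U\subset\barH_{g,G,\xi}$ is open, we write $RH^k_{\cH}(U)$ for the image of $R^k_{\cH}(\barH_{g,G,\xi})$ in $H^{2k}(U,\bQ)$. Our first example is the moduli space $\cM_g(7)$ of smooth curves with a symplectic basis of $H_1(C,\bF_7)$. It is the coarse space of a component of the space of \'etale $\bF_7^{2g}$-covers of smooth genus $g$ curves.

\begin{thm}\label{main}
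Let $g\ge4$.
\begin{enumerate}[(a)]
\item For $1\le h\le g/2$, every irreducible component of the pre-image of $\cB_{g\to h}$ in $\cM_g(7)$ has non-zero class in $H^{2(g+h-2)}(\cM_g(7),\bQ)$.
\item We have $RH^k_{\cH}(\cM_g(7))\ne0$ for all $0\le k<(3g-3)/2$. If in addition $k\ge g-1$, then
\begin{equation*}
\dim RH^k_{\cH}(\cM_g(7))\ge\frac{7^g-1}{2}.
\end{equation*}
\end{enumerate}
\end{thm}

The classes in (a) are not tautological, because tautological classes vanish in these degrees. The theorem covers nearly all Galois Hurwitz loci of codimension at least $g-1$ that could be non-zero. Apart from \'etale double covers and $(\bZ/2\bZ)^2$-covers of $\bP^1$, all others vanish at every level, see Proposition \ref{other_loci}. One may view (a) as a counterpart, for mapping class groups, of the theorem of Millson-Raghunathan \cite{mr} on fixed loci of involutions in arithmetic quotients.

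Over $\bP^1$, the same method gives an exact answer. Let
\begin{equation*}
G_b=\bF_7^b/\langle e_1+\cdots+e_b\rangle,
\end{equation*}
and let $\cH_b$ be the space of pointed $G_b$-covers of a smooth rational curve with monodromy data $(e_1,\ldots,e_b)$. It has dimension $b-3$, and its $\psi$ and $\kappa$ classes of positive degree are zero.

\begin{thm}\label{genus0}
Let $b\ge6$ be even. The largest $k$ for which $RH^k_{\cH}(\cH_b)\ne0$ is $k=(b-4)/2$.
\end{thm}

\subsection{Holomorphic forms}

We detect classes on the interior by pairing them with holomorphic forms on a boundary stratum. This idea is taken from \cite{gp,vanzelm,arena}. In \S\ref{boundary_section}, we adapt it to individual components of cycles on spaces of admissible covers. The condition $g\ge4h+2$ turns out to be unnecessary. The new ingredient is the following.

\begin{thm}\label{forms}
Let $h\ge1$ and $2h-2+n>0$. Then any smooth compactification of $\cM_{h,n}(7)$ carries a non-zero holomorphic form $\alpha$ of top degree $3h-3+n$. One can choose $\alpha$ so that a deck transformation over $\cM_{h,n}$ multiplies it by a primitive $7$-th root of unity.
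\end{thm}

Holomorphic forms on Siegel modular varieties, and their construction by theta series, have been studied by Freitag, Weissauer, Salvati Manni and others, see \cite{weissauer} and \cite[\S14]{vdg}. In genus $h$, they occur only in the degrees $rh-\binom{r}{2}$. For $r=3$, this is exactly $\dim\cM_h$. The corresponding terms of a theta series restrict on $\cM_h$ to determinants that test whether three abelian differentials generate the quadratic differentials. We work with the lattice of integers in $\bQ(\sqrt{-7})$. It has a dual vector short enough that a single term of the series dominates near a rational nodal curve, in every genus. This is the origin of the level $7$.

\subsection{Further directions}

Our results fall short of a full answer to Lian's question in two ways.
\begin{enumerate}
\item They do not apply to $\cM_g$ itself. The forms of Theorem \ref{forms} have trace zero on $\cM_{h,n}$. The same argument shows that $\cB_{g\to h}$ has non-zero class on $\cM_g$ whenever $\barM_{h,g-2h+1}$ has a holomorphic form of top degree, but we do not construct such forms.
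\item We prove a matching upper bound only over $\bP^1$, and only in cohomology. We do not know whether, for $g$ large, some finite cover of $\cM_g$ has a non-zero algebraic cohomology class beyond the middle dimension.
\end{enumerate}

\subsection{Conventions}

The ground field is $\bC$. Chow groups have rational coefficients, and cohomology has rational or complex coefficients. We identify the cohomology of a Deligne-Mumford stack with that of its coarse space. From \cite{lian}, we use only the definitions and the basic geometry of spaces of admissible covers.

\section{Moduli of homology covers}

\subsection{Admissible $G$-covers}\label{admissible}

Let $\barH_{\wt{g},G,\xi}$ be the stack of pointed admissible $G$-covers $X\to C$, where $X$ has genus $\wt{g}$ and the monodromy data is $\xi\in G^b$. A pointed cover includes a distinguished point $p_i\in X$ above each of the $b$ marked points of $C$.

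This is a smooth and proper Deligne-Mumford stack, and the target map
\begin{equation*}
\delta:\barH_{\wt{g},G,\xi}\to\barM_{g,b}
\end{equation*}
is flat, proper and quasi-finite, see \cite{acv} and \cite[\S3.1]{lian}. In suitable local coordinates, $\delta$ is given by $t_i=s_i^{e_i}$ on the smoothing parameters $t_i$ of the nodes of $C$, and by the identity on the other coordinates. In particular, the boundary is a normal crossings divisor, whose local branches correspond to the nodes of $C$.

\subsection{Level structures}

Let $g\ge2$, let $G=\bF_7^{2g}$ with its standard symplectic form, and take $b=0$. A connected $G$-cover of a smooth genus $g$ curve $C$ is given by an isomorphism $H_1(C,\bF_7)\cong G$. Those for which the isomorphism is symplectic form the interior of a connected component
\begin{equation*}
\cX_g\subset\barH_{\wt{g},G,\emptyset}.
\end{equation*}
The coarse space of this interior is the smooth variety $\cM_g(7)$. We let $\cX_1$ be the compact modular curve of full level $7$, which maps to $\barM_{1,1}$. Finally, $\cM_{h,n}(7)$ is the smooth variety of $n$-pointed smooth genus $h$ curves with a symplectic basis of $H_1(C,\bF_7)$.

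\section{Holomorphic forms of top degree}\label{forms_section}

In this section, we prove Theorem \ref{forms}. Fix $h\ge1$, and set
\begin{equation*}
r=\min(h,3),\qquad d=rh-\binom{r}{2}=\dim\cX_h.
\end{equation*}
Put $n'=n$ if $h\ge2$, and $n'=n-1$ if $h=1$.

Let $\pi$ be the universal stable genus $h$ curve over $\cX_h$, and let
\begin{equation*}
\bE=\pi_{*}\omega_\pi,\qquad \cQ=\pi_{*}\omega_\pi^{2}.
\end{equation*}
By deformation theory and \S\ref{admissible}, $\cQ$ is the logarithmic cotangent bundle of $\cX_h$. Thus $\det\cQ=K_{\cX_h}(\partial)$, where $\partial$ is the reduced boundary. We will construct a non-zero section of $\det\cQ\otimes\bE^{\otimes n'}$ that vanishes along $\partial$.

\subsection{A determinant}

\begin{lem}\label{determinant}
Let $F$ be a complex vector space of dimension $h$. There is a unique polynomial map
\begin{equation*}
D:F^r\to\Hom\left((\det F)^{\otimes r},\ \textstyle\bigwedge^d\Sym^2F\right)
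\end{equation*}
such that, for every basis $\eta_1,\ldots,\eta_h$ of $F$,
\begin{equation}\label{D_formula}
D(\eta_1,\ldots,\eta_r)\left((\eta_1\wedge\cdots\wedge\eta_h)^{\otimes r}\right)=\bigwedge_{a=1}^{r}\bigwedge_{j=a}^{h}\eta_a\eta_j.
\end{equation}
It is $\GL(F)$-equivariant, and vanishes on linearly dependent $r$-tuples.
\end{lem}

\begin{proof}
Fix independent vectors $\eta_1,\ldots,\eta_r$. Adding combinations of them to $\eta_{r+1},\ldots,\eta_h$ changes neither of the two wedge products in \eqref{D_formula}. Transforming $\eta_{r+1},\ldots,\eta_h$ by $A\in\GL_{h-r}$ multiplies both $(\eta_1\wedge\cdots\wedge\eta_h)^{\otimes r}$ and the right hand side by $(\det A)^r$. So \eqref{D_formula} defines a regular, equivariant map on independent $r$-tuples.

Transforming $\eta_1,\ldots,\eta_r$ by $B\in\GL_r$ multiplies the right hand side by $(\det B)^{(r+1)+(h-r)}$. It therefore multiplies $D$ by $(\det B)^{h+1-r}$. If $h=r$, it follows that $D$ is a constant multiple of the determinant of the tuple. If $h>r$, the dependent tuples have codimension at least $2$, so $D$ extends over them. Since $h+1-r>0$, the extension is zero there.
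\end{proof}

Let $C$ be a curve parametrized by $\cX_h$, with a basis $\omega_1,\ldots,\omega_h$ of $F=H^0(C,\omega_C)$. A matrix $v=(v_{ia})\in\bC^{h\times r}$ gives $r$ differentials $\eta_a(v)=\sum_iv_{ia}\omega_i$.

\begin{defn}
Let $\mu(v)\in\det H^0(C,\omega_C^2)$ be the image of
\begin{equation*}
D(\eta_1(v),\ldots,\eta_r(v))\left((\omega_1\wedge\cdots\wedge\omega_h)^{\otimes r}\right)
\end{equation*}
under the $d$-th exterior power of the multiplication map $\Sym^2F\to H^0(C,\omega_C^2)$.
\end{defn}

Given a local frame of $\bE$, this is a holomorphic local section of $\det\cQ$, depending polynomially on $v$.

\begin{lem}\label{no_residue}
If $C$ has a node at which all $\eta_a(v)$ have residue zero, then $\mu(v)=0$.
\end{lem}

\begin{proof}
We may assume that the $\eta_a(v)$ are independent. None of the products in \eqref{D_formula} has a double pole on the branches of the node. The coefficient of the double pole is a non-zero linear form on $H^0(C,\omega_C^2)$, since it is the residue of a logarithmic $1$-form along the corresponding branch of $\partial$. So the $d$ products lie in a hyperplane.
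\end{proof}

Now let $C_0$ be obtained from $\bP^1$ by gluing $h$ general pairs of points $x_j,y_j$. Let $\omega_j$ be the differential with residues $\pm1/2\pi i$ at $x_j,y_j$, and no other poles. Let $w\in\bC^{h\times r}$ have entries
\begin{equation*}
w_{ia}=\begin{cases}1&\text{if }a=\min(i,3),\\0&\text{otherwise.}\end{cases}
\end{equation*}

\begin{lem}\label{rose}
On $C_0$, we have $\mu(w)\ne0$.
\end{lem}

\begin{proof}
This is clear for $h=1$. For $h\ge2$, the rational function $f=\omega_1/\omega_2$ is non-constant, so $\omega_1^2,\omega_1\omega_2,\omega_2^2$ are independent. This settles $h=2$.

For $h\ge3$, the three differentials are $\omega_1$, $\omega_2$ and $\eta_3=\omega_3+\cdots+\omega_h$. We must show that there is no non-trivial relation
\begin{equation*}
\omega_1\sum_{j\ge1}a_j\omega_j+\omega_2\sum_{j\ge2}b_j\omega_j+\eta_3\sum_{j\ge3}c_j\omega_j=0.
\end{equation*}
Fix $j\ge3$. Only the last summand can have a double pole at $x_j$, so $c_j=0$. Dividing the remaining relation by $\omega_2$, and taking residues at $x_j$ and $y_j$, gives
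\begin{equation*}
f(x_j)a_j+b_j=f(y_j)a_j+b_j=0.
\end{equation*}
The function $f$ does not depend on $x_j,y_j$, so $f(x_j)\ne f(y_j)$ by genericity. Hence $a_j=b_j=0$. What remains is a relation among $\omega_1^2,\omega_1\omega_2,\omega_2^2$, which must be trivial.
\end{proof}

\subsection{Theta series}

Let $\cO\subset\bC$ be the ring of integers of $\bQ(\sqrt{-7})$. With the bilinear form $\Tr(x\overline{y})$, it is an even lattice of rank $2$ and level $7$, with dual $\cO^{\vee}=\frac{1}{\sqrt{-7}}\cO$. For $\tau$ in the Siegel upper half space of genus $h$, and $v\in\bC^{h\times r}$, write
\begin{equation*}
q^v=\exp\left(2\pi i\sum_{a,j,k}\overline{v}_{ja}\tau_{jk}v_{ka}\right).
\end{equation*}

We will use the classical transformation law for theta series with pluriharmonic coefficients, see \cite[Chapter II]{freitag} and \cite{mnn}. We state it for the lattice $\cO^r$, of rank $2r$. A polynomial that is holomorphic in $v$ is automatically pluriharmonic, because the relevant Laplacians are sums of operators $\partial^2/\partial v_{ja}\partial\overline{v}_{ka}$.

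\begin{prop}\label{theta_law}
Let $(\varrho,W)$ be a rational representation of $\GL_h(\bC)$. Let $P:\bC^{h\times r}\to W$ be a holomorphic polynomial with $P(Av)=\varrho(A)P(v)$. For each coset $u\in(\cO^{\vee}/\cO)^{h\times r}$, put
\begin{equation*}
\theta_u(\tau)=\sum_{v\in u}P(v)q^v.
\end{equation*}
Under the action of $\Sp_{2h}(\bZ)$ in weight $\varrho\otimes\det^r$, the span of the $\theta_u$ is preserved, and each $\theta_u$ is fixed by the principal congruence subgroup of level $7$.
\end{prop}

A symplectic basis $a_1,\ldots,a_h,b_1,\ldots,b_h$ of the homology of a smooth curve determines a period matrix $\tau$, and a basis of differentials $\omega_j$ dual to the $a_j$. In these frames, modular forms whose weight is the standard representation give sections of $\bE$, and similarly for other weights.

Apply Proposition \ref{theta_law} to $P(v)=D(v)\otimes v_1^{\otimes n'}$, where $v_1$ is the first column of $v$. The weight $\varrho\otimes\det^r$ is then the representation
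\begin{equation*}
\textstyle\bigwedge^d\Sym^2\bC^h\otimes(\bC^h)^{\otimes n'}.
\end{equation*}
After multiplying differentials, we find that each series
\begin{equation}\label{series}
s_u=\sum_{v\in u}q^v\,\mu(v)\otimes\eta_1(v)^{\otimes n'}
\end{equation}
defines a section of $\det\cQ\otimes\bE^{\otimes n'}$ on the interior of $\cX_h$. This expression is valid in homology bases compatible with the level structure. In any other symplectic basis, $s_u$ is a linear combination, with constant coefficients, of series of the same form.

\begin{lem}\label{cuspidal}
Each $s_u$ extends to a holomorphic section of $K_{\cX_h}\otimes\bE^{\otimes n'}$.
\end{lem}

\begin{proof}
It is enough to work near a point of $\partial$ at which the curve has one node, with smoothing parameter $t$. We show that every series \eqref{series} tends to zero with $t$, in a local frame of $\det\cQ\otimes\bE^{\otimes n'}$. We are free to choose the homology basis. We use the standard description of degenerating periods \cite[Chapter III]{fay}.

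If the node is separating, choose a basis adapted to the two components. Then $\tau$ and the frame $\omega_j$ extend over $t=0$. No differential has a residue at the node, so every term vanishes at $t=0$ by Lemma \ref{no_residue}.

If the node is non-separating, let $a_1$ be the vanishing cycle. The $\omega_j$ extend to a frame of $\bE$, and only $\omega_1$ acquires a residue. Moreover,
\begin{equation*}
\tau=\frac{\log t}{2\pi i}E_{11}+\text{holomorphic},
\end{equation*}
where $E_{11}$ is the elementary matrix. If the first row of $v$ is non-zero, then $q^v\to0$. If it is zero, then $q^v$ is bounded and $\mu(v)\to0$ by Lemma \ref{no_residue}.

In both cases, the imaginary part of $\tau$ is bounded below by a fixed positive definite matrix. The series therefore converges uniformly, and its sum tends to zero.
\end{proof}

Put $v^0=w/\sqrt{-7}$ and $u^0=v^0+\cO^{h\times r}$.

\begin{lem}\label{nonzero}
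The section $s_{u^0}$ is non-zero.
\end{lem}

\begin{proof}
Write $|v|^2=\sum|v_{ia}|^2$. The entries of $v^0$ have absolute value at most $1/\sqrt{7}<1/2$, while non-zero elements of $\cO$ have absolute value at least $1$. So $v^0$ is the unique element of $u^0$ minimizing $|v|^2$.

Smooth all nodes of $C_0$ with the same real parameter $t>0$. Let the $a_j$ be the vanishing cycles, complete them to a symplectic basis, and use this basis as the level structure. Then $2\pi i\tau=(\log t)I+O(1)$. Hence there is a constant $c$ such that
\begin{equation*}
|q^v/q^{v^0}|\le c\,(ct)^{|v|^2-|v^0|^2}\qquad\text{for all }v\in u^0.
\end{equation*}
As $t\to0$, the quotient $s_{u^0}/q^{v^0}$ therefore tends to the value of $\mu(v^0)\otimes\eta_1(v^0)^{\otimes n'}$ on $C_0$. This is non-zero by Lemma \ref{rose} and the homogeneity of $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{forms}}

The variety $\cM_{h,n}(7)$ is open in the $n'$-fold fiber power of the universal smooth curve with level structure. By the K\"unneth formula, sections of $K_{\cX_h}\otimes\bE^{\otimes n'}$ over the interior are the same as holomorphic forms of top degree on this fiber power. Let $\alpha\ne0$ be the form given by $s_{u^0}$.

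Integrating along the fibers, the $L^2$ norm of $\alpha$ equals that of $s_{u^0}$ with respect to the Hodge metric on $\bE$. The Hodge metric grows at most logarithmically at the boundary, so this norm is finite by Lemma \ref{cuspidal}. A square-integrable holomorphic form of top degree extends to every smooth compactification.

Finally, the Dehn twist about $a_1$ fixes the $\omega_j$, and replaces $\tau$ by $\tau\pm E_{11}$. For all $v\in u^0$, we have
\begin{equation*}
\sum_a|v_{1a}|^2\equiv\sum_a|v^0_{1a}|^2=\frac17\pmod{\bZ}.
\end{equation*}
So the twist multiplies $\alpha$ by $e^{\pm2\pi i/7}$. \qed

\section{Detecting cycles on a boundary stratum}\label{boundary_section}

Let $\cX$ be a connected component of a space of admissible Galois covers, with target map $\delta:\cX\to\barM_{g,2m}$ and interior $\cX^{\circ}$. Let $\Gamma$ be the stable graph with two vertices of genus $h$, joined by $n\ge1$ edges and carrying $m$ legs each. Thus $g=2h+n-1$, and
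\begin{equation*}
\barM_\Gamma=\barM_{h,n+m}\times\barM_{h,n+m}.
\end{equation*}
Let $k=3h-3+n+m$ be the dimension of each factor.

Let $\cS$ be a connected component of the reduced fiber product of $\cX$ and $\barM_\Gamma$ over $\barM_{g,2m}$, and let $j:\cS\to\cX$ be the projection. By \S\ref{admissible}, $\cS$ is locally cut out in $\cX$ by $s_1=\cdots=s_n=0$. It is therefore smooth and proper, of dimension $2k$. Let $\cS^{\circ}\subset\cS$ be the open locus of curves with dual graph exactly $\Gamma$.

Suppose that we are given:
\begin{itemize}
\item a connected finite \'etale cover $V\to\cM_{h,n+m}$, and
\item lifts $\rho_1,\rho_2:\cS^{\circ}\to V$ of the two projections to $\cM_{h,n+m}$.
\end{itemize}
Let $\barV$ be the normalization of the coarse space of $\barM_{h,n+m}$ in $V$. It is projective with quotient singularities, so its cohomology is pure, and $H^{k,0}(\barV)$ agrees with $H^{k,0}$ of a resolution. Since $\cS$ is normal, the lifts extend to a proper, quasi-finite map
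\begin{equation*}
\rho=(\rho_1,\rho_2):\cS\to\barV\times\barV.
\end{equation*}

\begin{defn}
For $\alpha\in H^{k,0}(\barV)$, put $\gamma=\rho_1^{*}\alpha\cup\rho_2^{*}\overline{\alpha}$, and define
\begin{equation*}
\ell_\alpha:H^{2k}(\cX)\to\bC,\qquad \ell_\alpha(z)=\int_{\cS}\gamma\cup j^{*}z.
\end{equation*}
For a closed subset $E\subsetneq\barV$, write $\cS_E=\rho_1^{-1}(E)\cup\rho_2^{-1}(E)$.
\end{defn}

The class $\alpha$ pulls back to zero under any non-dominant map from a smooth proper variety or stack. Hence $\gamma$ pulls back to zero on any such space mapping into $\cS_E$. In particular, it integrates to zero over every algebraic cycle supported on $\cS_E$.

\begin{lem}\label{descends}
If $z\in H^{2k}(\cX)$ restricts to zero on $\cX^{\circ}$, then $\ell_\alpha(z)=0$.
\end{lem}

\begin{proof}
Let $\nu:\wt{\partial}\to\cX$ be the normalization of the boundary. By mixed Hodge theory \cite[Corollaire 8.2.8]{deligne}, we have $z=\nu_{*}\beta$ for some $\beta$.

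A point of $\wt{\partial}\times_{\cX}\cS$ is a point of $\cS$ together with a node of the target curve. The nodes given by the edges of $\Gamma$ contribute $n$ copies of $\cS$. The other nodes contribute the normalization $\nu':\wt{\partial}\cS\to\cS$ of $\cS\setminus\cS^{\circ}$, along which the intersection is transverse. The excess intersection formula gives
\begin{equation*}
j^{*}z=-\sum_{i=1}^{n}\frac{\rho_1^{*}\psi_i+\rho_2^{*}\psi_i}{e_i}\cup\beta_i+\nu'_{*}\beta'.
\end{equation*}
Here $\beta_i,\beta'$ are the pullbacks of $\beta$, and $\psi_i\in H^{1,1}(\barV)$ is the cotangent class at the $i$-th half-edge.

We have $\alpha\cup\psi_i\in H^{k+1,1}(\barV)=0$, and likewise $\overline{\alpha}\cup\psi_i=0$. So the sum pairs to zero with $\gamma$. The last term does too, because $\nu'$ maps into $\cS_E$ for $E$ the boundary of $\barV$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $\alpha\ne0$. Let $Z$ be an effective cycle of pure codimension $k$ on $\cX$, with support $|Z|$. Suppose that, for some closed subset $E\subsetneq\barV$, the set
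\begin{equation*}
j^{-1}(|Z|)\setminus\cS_E
\end{equation*}
is non-empty, and that $\rho_1=\rho_2$ on this set. Then:
\begin{enumerate}[(a)]
\item The class of $Z$ in $H^{2k}(\cX^{\circ})$ is non-zero.
\item If a deck transformation $T$ of $V$ satisfies $T^{*}\alpha=\zeta\alpha$ with $\zeta\ne1$, then this class is not the restriction of a class pulled back from $\barM_{g,2m}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W_1,\ldots,W_c$ be the irreducible components of $j^{-1}(|Z|)$ not contained in $\cS_E$. By assumption, $c\ge1$. Each $W_i$ has dimension at least $k$, because $\cX$ is smooth. It also maps quasi-finitely to the diagonal of $\barV\times\barV$. So $W_i$ has the expected dimension $k$, and covers the diagonal with some degree $d_i>0$. It follows that
\begin{equation*}
j^{*}[Z]=\sum_{i=1}^{c}m_i[W_i]+[W'],
\end{equation*}
where the intersection multiplicities $m_i$ are positive and the cycle $W'$ is supported on $\cS_E$. Therefore
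\begin{equation*}
\ell_\alpha([Z])=\left(\sum_{i=1}^{c}m_id_i\right)\int_{\barV}\alpha\cup\overline{\alpha}\ne0.
\end{equation*}
Lemma \ref{descends} now gives (a).

For (b), it suffices by the same lemma to show that $\ell_\alpha(\delta^{*}z)=0$ for all $z\in H^{2k}(\barM_{g,2m})$. We have $j^{*}\delta^{*}z=\rho^{*}z'$, where $z'$ is pulled back from $\barM_\Gamma$ and so is invariant under $T\times1$. Thus
\begin{equation*}
\ell_\alpha(\delta^{*}z)=\deg(\rho)\int_{\barV\times\barV}(\alpha\otimes\overline{\alpha})\cup z'.
\end{equation*}
Applying $T\times1$ multiplies this integral by $\zeta$, so it is zero.
\end{proof}

\section{Double cover loci}

\subsection{The cycles}\label{cycles}

Let $g\ge4$ and $1\le h\le g/2$, and put
\begin{equation*}
n=g-2h+1,\qquad k=g+h-2=3h-3+n.
\end{equation*}
A double cover in $\cB_{g\to h}$ has $2n$ branch points, and the locus $\cB_{g\to h}$ is irreducible \cite{cornalba}.

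Given a smooth pointed curve $(C_1,x_1,\ldots,x_n)$ of genus $h$, define its \textbf{double} by gluing two copies of it along corresponding marked points. The double lies in the closure of $\cB_{g\to h}$. Indeed, after inserting a rational bridge at each node, it is an admissible double cover of $C_1$ with $n$ rational tails attached, each carrying two branch points.

Let $G=\bF_7^{2g}$, and let $\sigma\in\Sp(G)$ be an involution whose fixed subspace has dimension $2h$. All such involutions are conjugate. Put $\wt{G}=G\rtimes\langle\sigma\rangle$, and consider the composition
\begin{equation*}
\phi_\sigma:\barH_{\wt{g},\wt{G},(\sigma)^{2n}}\xrightarrow{\ \res^{\wt{G}}_{G}\ }\barH_{\wt{g},G,(1)^{2n}}\longrightarrow\barH_{\wt{g},G,\emptyset},
\end{equation*}
where the second map forgets the marked orbits.

\begin{defn}
Let $Z_\sigma$ be the restriction to $\cX_g$ of the effective cycle $(\phi_\sigma)_{*}(1)$.
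\end{defn}

The class of $(\phi_\sigma)_{*}(1)$ is $\cH$-tautological by definition. The source of $\phi_\sigma$ has dimension $3h-3+2n=3g-3-k$, and $\phi_\sigma$ is quasi-finite on smooth covers. So $Z_\sigma$ has pure codimension $k$, and each of its components maps onto the closure of $\cB_{g\to h}$.

Conversely, suppose that a curve $C$ in $\cM_g(7)$ has an involution $\iota$ with quotient of genus $h$, and let $\sigma$ be its action on $H_1(C,\bF_7)=G$. The $G$-cover $X\to C$ is characteristic, so $X\to C/\iota$ is Galois. As $G$ has odd order, the Galois group is $\wt{G}$, and every involution in $\wt{G}$ is conjugate to $\sigma$. So $C$ lies in $|Z_\sigma|$. Thus every component of the pre-image of $\cB_{g\to h}$ occurs in some $Z_\sigma$. By conjugacy, all of the cycles $Z_\sigma$ are non-zero.

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{effective}
Let $Z\ne0$ be an effective combination of components of $Z_\sigma$. Then the class of $Z$ in $H^{2k}(\cM_g(7))$ is non-zero, and is not the restriction of a class pulled back from $\barM_g$.
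\end{prop}

\begin{proof}
We apply Proposition \ref{criterion} with $\cX=\cX_g$, $m=0$, $V=\cM_{h,n}(7)$, and $\alpha$ as in Theorem \ref{forms}.

Call a pointed curve \emph{symmetric} if it has a non-trivial automorphism preserving the set of marked points. Let $E\subset\barV$ be the union of the boundary and the locus of symmetric curves. Since $g\ge4$, either $h\ge2$ and $n\ge1$, or $h=1$ and $n\ge3$. In both cases the general curve is not symmetric, so $E\ne\barV$.

The double of a non-symmetric curve lies in $\delta(|Z|)$. We may therefore choose $\cS$ to contain a point $s_0\in\cS^{\circ}\cap j^{-1}(|Z|)$ at which neither of the two pointed curves is symmetric.

A point of $\cS^{\circ}$ is an admissible $G$-cover $X\to C=C_1\cup C_2$. Let $I\subset G$ be generated by the stabilizers of the nodes of $X$. On a nearby smooth curve $C_t$, where $G=H_1(C_t,\bF_7)$, this is the span of the vanishing cycles. Hence the monodromy of the \'etale cover $X/I\to C$ is an isomorphism $H_1(C,\bF_7)\cong G/I$. Let $A_1,A_2\subset G/I$ be the images of $H_1(C_1,\bF_7)$ and $H_1(C_2,\bF_7)$. Then
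\begin{equation*}
A_1\oplus A_2=I^{\perp}/I,
\end{equation*}
compatibly with the intersection forms. The subspaces $I,A_1,A_2$ are constant on the connected stack $\cS^{\circ}$.

Now consider any point of $\cS^{\circ}\cap j^{-1}(|Z|)$ at which neither pointed curve is symmetric. It lies in the image of $\phi_\sigma$. So $X$ has an involution that acts on $G$, by conjugation, through $\sigma$. This descends to an involution $\iota$ of $C$. Invariant differentials form a vector bundle over the space of admissible $\wt{G}$-covers, and are unchanged by stabilization. Hence
\begin{equation*}
\dim H^0(C,\omega_C)^{\iota}=h<g.
\end{equation*}
In particular $\iota\ne1$, so $\iota$ must exchange $C_1$ and $C_2$.

Suppose that $\iota$ exchanges $c$ pairs of nodes. The invariant differentials without residues form a space of dimension $h$. Since $\iota$ reverses the direction of all edges of $\Gamma$, the invariant systems of residues form a space of dimension $c$. Thus $c=0$, and $\iota$ restricts to an isomorphism of \emph{pointed} curves $C_1\to C_2$. Its action on homology is induced by $\sigma$.

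Applied to $s_0$, this shows that $\sigma$ preserves $I$, and maps $A_1$ symplectically onto $A_2$. Choose a symplectic basis of $A_1$, and transport it to $A_2$ by $\sigma$. These bases define $\rho_1,\rho_2:\cS^{\circ}\to V$. At every point of $j^{-1}(|Z|)\setminus\cS_E$, the isomorphism $C_1\to C_2$ respects both the marked points and the level structures, so $\rho_1=\rho_2$ there. This set contains $s_0$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is the case of Proposition \ref{effective} in which $Z$ is irreducible.

For (b), suppose first that $g-1\le k<(3g-3)/2$. Then $h=k-g+2$ satisfies $1\le h\le g/2$. The classes $[Z_\sigma]\in RH^k_{\cH}(\cM_g(7))$ are permuted by $\Sp_{2g}(\bF_7)$. If $[Z_\sigma]$ were invariant, it would equal its average, which is the restriction of a class pulled back from $\barM_g$. This is ruled out by Proposition \ref{effective}. So the $[Z_\sigma]$ span a non-trivial representation of $\Sp_{2g}(\bF_7)$. By Landazuri-Seitz \cite{ls}, any such representation in characteristic zero has dimension at least $(7^g-1)/2$.

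For $k\le g-2$, the class $\kappa_k$ is already non-zero in $H^{*}(\cM_g)$. Indeed, the product $\kappa_k\kappa_{g-2-k}$ has non-zero evaluation against $\lambda_g\lambda_{g-1}$, a class that vanishes on the boundary, see \cite{faber,faber_conj,getzlerp}.
\end{proof}

\subsection{Proof of Theorem \ref{genus0}}

Write $b=2m$, and label the branch points $1,\ldots,m,1',\ldots,m'$. The coarse space of $\cH_b$ is finite over $\cM_{0,b}$, so it is affine of dimension $2m-3$. Hence $H^{2k}(\cH_b)=0$ for $k>m-2$. It remains to find a non-zero $\cH$-tautological class for $k=m-2$.

Let $\sigma$ be the automorphism of $G=G_b$ exchanging $e_i$ and $e_{i'}$, and put $\wt{G}=G\rtimes\langle\sigma\rangle$. Consider pointed $\wt{G}$-covers of rational curves with monodromy data $(e_1,\ldots,e_m,\sigma,\sigma)$. Restrict to $G$, taking $p_i$ and $p_{i'}=\sigma p_i$ as distinguished points, and forget the two unramified orbits. Pushing forward the fundamental class gives an effective $\cH$-tautological cycle $Z$, of dimension $m-1$ and so of codimension $m-2$.

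As in \S\ref{cycles}, $\delta(|Z|)$ contains every configuration $(z_i,z_{i'})$ for which an involution of $\bP^1$ exchanges $z_i$ and $z_{i'}$ for all $i$. Take $z_i=\epsilon a_i$ and $z_{i'}=1/z_i$, and let $\epsilon\to0$. We see that $\delta(|Z|)$ meets the open stratum of the graph $\Gamma$ of \S\ref{boundary_section} with $h=0$ and $n=1$. Choose $\cX$ and $\cS$ so that $\cS^{\circ}$ meets $j^{-1}(|Z|)$.

On a smooth $G$-cover of $\bP^1$, a rational function with divisor $z_a-z_c$ has a $7$-th root $y_{a,c}$. Up to a scalar, $y_{a,c}$ depends only on $a$ and $c$. For $3\le i\le m$, define functions on $\cX^{\circ}$ by
\begin{equation*}
u_i=\frac{y_{1,1'}(p_i)}{y_{1,1'}(p_2)},\qquad w_i=\frac{y_{2,1'}(p_i)}{y_{2,1'}(p_1)}.
\end{equation*}
In the coordinate with $(z_1,z_2,z_{1'})=(0,1,\infty)$, we have $u_i^7=z_i$ and $w_i^7=1-z_i$. These cross-ratios are units near the open stratum of $\Gamma$, so $u_i$ and $w_i$ extend over $j(\cS^{\circ})$ by normality. Along the stratum, the $z_i$ become the usual coordinates on the first factor $\cM_{0,m+1}$.

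Let $F$ be the Fermat curve $u^7+w^7=1$, and let $V\subset F^{m-2}$ be the pre-image of $\cM_{0,m+1}$. The functions $(u_i,w_i)$ define $\rho_1:\cS^{\circ}\to V$. Exchanging primed and unprimed indices gives functions $(u_{i'},w_{i'})$, which define $\rho_2$. Since $F$ has positive genus, $H^{m-2,0}(\barV)\ne0$.

At a smooth cover in $|Z|$, the involution $\sigma$ exchanges $p_i$ with $p_{i'}$. Up to scalars, it also exchanges $y_{1,1'}$ with $y_{1',1}$, and $y_{2,1'}$ with $y_{2',1}$. So $u_i=u_{i'}$ and $w_i=w_{i'}$ there. By continuity, $\rho_1=\rho_2$ on $\cS^{\circ}\cap j^{-1}(|Z|)$. Proposition \ref{criterion}, with $E$ the boundary of $\barV$, shows that $Z$ has non-zero class on $\cH_b$. \qed

\subsection{Other Galois loci}

We end by explaining why double covers are essentially the only Galois covers that can appear in Theorem \ref{main}.

\begin{prop}\label{other_loci}
Consider a component of the space of smooth $A$-covers $C\to Y$, where $C$ has genus $g\ge2$ and $\#A\ge3$. Unless $A=(\bZ/2\bZ)^2$ and $Y=\bP^1$, every lift of its image to a finite \'etale cover of $\cM_g$ has class zero in rational cohomology.
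\end{prop}

\begin{proof}
Let $Y$ have genus $h$, with $b$ branch points. The locus has dimension $e=3h-3+b$. By \cite{harer}, the cohomology of the cover vanishes in degrees at least $4g-4$, so it suffices to show that $e\le g-1$. Passing to a subgroup only enlarges the locus. We may therefore assume that $A$ is cyclic of odd prime order, cyclic of order $4$, or an elementary abelian $2$-group. We apply the Riemann-Hurwitz formula in each case.

Let $A$ have odd prime order $p$. If $h\ge1$, then $g-1=p(h-1)+(p-1)b/2\ge e$. If $h=0$, then $g=(p-1)(b-2)/2\ge e+1$.

Let $A=\bZ/4\bZ$, with $a$ branch points of index $4$. Then $g-1=e+h-1+a/2$, and $a\ge2$ if $h=0$.

Let $A$ be an elementary abelian $2$-group of order $q\ge4$. Then $g-1=\frac{q}{4}(e+h-1)$. This is at least $e$ if $h\ge1$. If $h=0$, then $e\ge2$, and it is at least $e$ once $q\ge8$.
\end{proof}

\end{document}
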